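\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bk}{\mathbf k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Optimal weights for integer vectors\\ with a forbidden scalar product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Akhiiarov, Koshelev, Kupavskii and Raigorodskii bounded families of integer vectors with a forbidden scalar product by counting words of small weight, where the weights of the letters are $p$-adic. We show that for consecutive letters the optimal weights are the triangular numbers $0,1,3,6,10,\ldots$. The resulting bound is sharp up to a constant factor, and for four or more letters it is exponentially smaller than their count. It holds, with no arithmetic assumption, when the forbidden squared distance is linear in the dimension and is at least the average squared distance. For arbitrary alphabets and prescribed multiplicities, with boundedly many consecutive scalar products forbidden, we give an explicit bound that is sharp up to a polynomial factor. We deduce that some finite subsets of $\R^n$ need $(1.6325\ldots+o(1))^{\sqrt n}$ parts of smaller diameter.
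\end{abstract}

\section{Introduction}
Let $A\subset\Z$ be an alphabet of $s\ge2$ letters. For multiplicities $\bk=(k_a)_{a\in A}$ with sum $n$, the \emph{layer} $V(n,\bk)$ consists of the vectors that use each letter $a$ exactly $k_a$ times. Denote by $m(n,\bk,t)$ the largest size of a subfamily in which no two distinct vectors have scalar product $t$, and put
\[
 u=\sum_a a^2k_a,\qquad q=u-t,\qquad \bar t=\frac1n\Bigl(\sum_a ak_a\Bigr)^2 .
\]
The forbidden pairs are those at squared distance $2q$, and $\bar t$ is the average scalar product on the layer.

The binary case is the Erd\H os--S\'os problem. Frankl and F\"uredi~\cite{FF} and Ellis, Keller and Lifshitz~\cite{EKL} solved it in wide ranges with $t$ fixed. Geometric applications, however, need parameters linear in $n$. There the theorem of Frankl and Wilson~\cite{FW} gives strong bounds if $q$ is a prime power. Frankl and R\"odl~\cite{FR} obtained an exponential saving without this assumption, but with a weak exponent, and Kupavskii, Sagdeev and Zakharov~\cite{KSZ} later recovered a fixed fraction of the Frankl--Wilson exponent. Keevash and Long~\cite{KL} extended the Frankl--R\"odl theorem to vector-valued intersections.

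For larger alphabets, the closest earlier result is due to Akhiiarov, Koshelev, Kupavskii and Raigorodskii~\cite[Theorem~3.2]{AKKR}. Let $\rho_p(q)$ be the largest power of a prime $p$ dividing $q$. They proved that if $\cF\subseteq V(n,\bk)$ avoids $t$ and all its scalar products exceed $t-\rho_p(q)$, then
\begin{equation}\label{eq:old}
 |\cF|\le\sum_{I\in\{0,\ldots,s-1\}^n}\max\{q-w_{i_1}-\cdots-w_{i_n},0\},
\end{equation}
and they gave a refinement depending on $\bk$. For consecutive letters their weights are $w_j=\rho_p(1)+\cdots+\rho_p(j)$. This gives $0,1,3,4,8,\ldots$ for $p=2$ and $0,1,2,3,\ldots$ for $p\ge s$. They proved sharpness up to a polynomial factor for one limiting choice of ternary parameters.

In this paper we replace these weights by $T_j=1+2+\cdots+j$. For consecutive letters, $q$ linear in $n$ and $t\le\bar t$, Theorem~\ref{thm:main} gives
\[
 m(n,\bk,t)=O\bigl(N_s(n,q)\bigr),\qquad
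 N_s(n,q)=\#\bigl\{I\in\{0,\ldots,s-1\}^n:T_{i_1}+\cdots+T_{i_n}<q\bigr\}.
\]
No prime is involved. The theorem is stated for families in $A^n$, and there it is best possible up to the constant. It improves~\eqref{eq:old} exponentially when $s\ge4$, and also when $s=3$ and $p$ is odd.

Our hypothesis is not the same as that of~\cite{AKKR}: we bound the average scalar product from below, rather than the minimum. The range $t\le\bar t$ is the one used in Borsuk's problem. It includes every symmetric layer that satisfies the hypothesis of~\cite{AKKR} as a whole. We do not prove the triangular bound under their hypothesis when $t$ is well above $\bar t$, and we do not treat $q=o(n)$.

The proof uses entropy in place of linear algebra, and several of its ingredients are known. Fixing coordinates one at a time along an optimal coupling follows Marton~\cite{Marton}. The unweighted one-coordinate inequality can also be derived from the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KlL}. We use correlation rounding as in~\cite{RT}, a radius decrement as in~\cite{BC}, and the Frankl--R\"odl theorem as a black box. The continuous analogue of our problem for $t=\bar t$ is the double cap conjecture, recently proved by Ibiapina, Gomes, Pio, Belo and Ferreira~\cite{IGPBF}. We do not use their result.

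{\bf Part~I} contains the main theorem. Section~\ref{sec:weights} states it and treats one coordinate. Section~\ref{sec:pairs} proves a general bound for two families, with a polynomial loss. Section~\ref{sec:proof} removes this loss.

{\bf Part~II} treats layers of arbitrary composition over arbitrary alphabets, and then the finite version of Borsuk's problem.

\part{The method}

\section{The optimal weights}\label{sec:weights}

\subsection{Preparation for the main bound}
Call $w:A\to\R$ \emph{admissible} if $w(a)+w(b)\ge(a-b)^2$ for all $a,b\in A$, including $a=b$. Any two vectors of total weight less than $q$ are then at squared distance less than $2q$.

If the letters are consecutive, we translate them to be the first $s$ terms $a_0,a_1,\ldots$ of the sequence $0,1,-1,2,-2,\ldots$. The function $w^+(a)=2a^2-a$ satisfies $w^+(a_j)=T_j$, and it is admissible because
\begin{equation}\label{eq:tri}
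 w^+(a)+w^+(b)-(a-b)^2=(a+b)(a+b-1)\ge0 .
\end{equation}
Let $w^-$ be the reflection of $w^+$ in the midpoint of $A$, and put $\psi(\tau)=\sum_{j<s}\tau^{T_j}$.

\begin{theorem}\label{thm:main}
Let $A$ consist of $s\ge2$ consecutive integers and let $\delta>0$. There are $c,C>0$, depending only on $s$ and $\delta$, with the following property. Let $q$ be an integer with $\delta n\le q\le\bigl(\frac{s^2-1}6-\delta\bigr)n$. Suppose that the coordinate sums of the vectors in $\cF\subseteq A^n$ all have the same parity, and that
\[
 \|x-y\|^2\ne2q\quad(x,y\in\cF),\qquad
 \frac1{|\cF|^2}\sum_{x,y\in\cF}\|x-y\|^2\le2q+cn .
\]
Then $|\cF|\le C\,N_s(n,q)$. Some such family has at least $N_s(n,q)/2$ members.
\end{theorem}

For the last assertion, take the larger parity class of $\{x:\sum_iw^+(x_i)<q\}$. The number $(s^2-1)/6$ is the average of $T_0,\ldots,T_{s-1}$, so for $q\ge(s^2-1)n/6$ the count $N_s(n,q)$ is already of order $s^n$. In the range of the theorem,
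\begin{equation}\label{eq:N}
 N_s(n,q)=\Theta\Bigl(n^{-1/2}\min_{0<\tau\le1}\tau^{-q}\psi(\tau)^n\Bigr).
\end{equation}
Indeed, take the minimizing $\tau$, and let $S$ be a sum of $n$ independent variables equal to $T_j$ with probability $\tau^{T_j}/\psi(\tau)$. Then $\E S=q$, there are $\tau^{-r}\psi(\tau)^n\PP(S=r)$ words of weight $r$, and the local limit theorem gives~\eqref{eq:N}.

The average squared distance in a subfamily of a layer with centroid $z$ is $2u-2\|z\|^2\le2(u-\bar t)$. This gives the following.

\begin{corollary}\label{cor:layer}
Let $A$ and $q=u-t$ be as in Theorem~\ref{thm:main}. If $t\le\bar t+cn/2$, then
\[
 m(n,\bk,t)=O\bigl(n^{-1/2}\tau^{-q}\psi(\tau)^n\bigr)\qquad(0<\tau\le1).
\]
\end{corollary}

\subsection{The case of one coordinate}
Let $A$ be any alphabet, and put $M=(\max A-\min A)^2$. Logarithms are natural and $H$ denotes entropy. We write $\mu(f)$ for the mean of $f$ under a distribution $\mu$. For distributions $\mu,\mu'$ on $A$, let $Q^+(\mu,\mu')$ be the largest mean of $(a-b)^2$ over their couplings, and let $Q^0(\mu,\mu')$ be its mean under the product coupling.

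For positive numbers $(\nu_a)_{a\in A}$ and $\tau=e^{-\lambda}\in(0,1]$, put
\[
 P(w)=\sum_a\nu_a\tau^{w(a)},\qquad Z(\nu,\tau)=\max\{P(w):w\text{ is admissible}\}.
\]
Since $P$ is convex and nonincreasing, the maximum is attained at one of the finitely many vertices of the polyhedron of admissible weights.

\begin{lemma}\label{lem:one}
If $w(a)+w'(b)\ge(a-b)^2$ for all $a,b$, then $P(w)P(w')\le Z(\nu,\tau)^2$. Consequently,
\begin{equation}\label{eq:one}
 H(\mu)+H(\mu')+\mu(\log\nu)+\mu'(\log\nu)-\lambda Q^+(\mu,\mu')\le2\log Z(\nu,\tau).
\end{equation}
\end{lemma}
\begin{proof}
By linear programming duality, $Q^+(\mu,\mu')=\mu(w)+\mu'(w')$ for some pair $w,w'$ as in the lemma. By Gibbs' inequality, the left side of~\eqref{eq:one} is then at most $\log(P(w)P(w'))$. So it suffices to prove the first assertion, which is trivial for $\tau=1$.

Let $\tau<1$ and let $(w,w')$ maximize the product. A maximizer exists, since we may normalize $\min w=0$ and truncate both functions at $M$. Call a cell $(a,b)$ \emph{tight} if its constraint is an equality. Every row and every column contains a tight cell. No two tight cells satisfy $a<a'$ and $b<b'$, since otherwise the constraint would fail at $(a,b')$ or $(a',b)$.

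Suppose that no diagonal cell is tight. If $(a,b)$ and $(a,b')$ were tight with $b<a<b'$, a tight cell in column $a$ would form such an increasing pair with one of them. So no row, and likewise no column, has tight cells on both sides of the diagonal. Both sides occur, in the first and last rows. Add $\theta$ to $w$ on the rows whose tight cells have $a<b$, and subtract $\theta$ from $w'$ on the columns of those cells. For small $|\theta|$ the constraints still hold, and the product is strictly convex in $\theta$. This contradicts maximality.

Hence some cell $(c,c)$ is tight, and after shifting by a constant we have $w(c)=w'(c)=0$. Then $w(a),w'(a)\ge(a-c)^2$. Let $w^1$ equal $w$ to the left of $c$ and $w'$ to the right of $c$, and define $w^2$ the other way round. Both are admissible: for $a,b$ on opposite sides of $c$ this is the hypothesis, and on the same side $(a-b)^2\le(a-c)^2+(b-c)^2$. Thus
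\begin{equation}\label{eq:swap}
 2\sqrt{P(w)P(w')}\le P(w)+P(w')=P(w^1)+P(w^2)\le2Z(\nu,\tau).\qedhere
\end{equation}
\end{proof}

For an integer $h\ge1$, call $(\mu,\mu')$ \emph{$h$-degenerate} if $|a-a'|\,|b-b'|>h$ for all distinct $a,a'$ in the support of $\mu$ and all distinct $b,b'$ in the support of $\mu'$.

\begin{lemma}\label{lem:flat}
Let the letters be consecutive, let $\nu\equiv1$ and $\tau<1$, and put $\pi^\pm=\tau^{w^\pm}/\psi(\tau)$.
\begin{enumerate}
\item[(a)] $Z(\nu,\tau)=\psi(\tau)$, and equality in~\eqref{eq:one} requires $\mu=\mu'=\pi^+$ or $\mu=\mu'=\pi^-$.
\item[(b)] If $\mu$ and $\mu'$ are close enough to $\pi^\pm$, then $Q^+(\mu,\mu')=\mu(w^\pm)+\mu'(w^\pm)$.
\item[(c)] Every $1$-degenerate pair satisfies $H(\mu)+H(\mu')-\lambda Q^0(\mu,\mu')<2\log\psi(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w$ be admissible. Pairing any $j$ letters with the same letters in reverse order shows that their total weight is at least $\frac12\sum_{i=1}^j(j+1-2i)^2=T_0+\cdots+T_{j-1}$. Since $\tau^x$ is strictly convex and decreasing, weak majorization gives $P(w)\le\psi(\tau)$, with equality only if $w$ takes the values $T_0,\ldots,T_{s-1}$. In that case the two extreme letters among the $j+1$ lightest have total weight at most $T_j+T_{j-1}=j^2$. So these $j+1$ letters form an interval whose ends have weights $T_j$ and $T_{j-1}$. This forces $w=w^\pm$.

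If~\eqref{eq:one} is an equality, then $\mu\propto\tau^w$ and $\mu'\propto\tau^{w'}$ for a maximizing pair. By~\eqref{eq:swap}, $w^1,w^2\in\{w^+,w^-\}$ and $P(w)=P(w')$. Suppose that $w^1\ne w^2$. Then $c$ is the midpoint of $A$. One of $w,w'$ takes the values $T_1,T_3,\ldots$ on each side of $c$, and the other takes $T_2,T_4,\ldots$, so $P(w)\ne P(w')$. Hence $w^1=w^2=w=w'$.

(b) Consider $\pi^+$ and write $p_j=\pi^+(a_j)$. Put the positive mass $p_j-p_{j+1}+p_{j+2}-\cdots$ on each of $(a_{j-1},a_j)$ and $(a_j,a_{j-1})$ for $j\ge1$, and on $(a_0,a_0)$ for $j=0$. This couples $\pi^+$ with itself, and~\eqref{eq:tri} is an equality on these cells. The cells form a spanning path between the rows and the columns. Hence nearby marginals also have a coupling supported on them.

(c) One support, say that of $\mu'$, contains no two consecutive integers. Let $c,c'$ be the means of $\mu,\mu'$. Since $Q^0\ge\Var\mu+\Var\mu'$, Gibbs' inequality bounds the left side by $\log(\Theta\Theta')$, where
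\[
 \Theta=\sum_{a\in A}\tau^{(a-c)^2},\qquad \Theta'=\sum_{b:\,\mu'(b)>0}\tau^{(b-c')^2}.
\]
Any $j$ points of the second support have $\sum(b-c')^2\ge j(j^2-1)/3=\sum_{i<j}i(i+1)$. Majorization gives $\Theta'\le\sum_{0\le j<\lceil s/2\rceil}\tau^{j(j+1)}$.

Next put $r=\lfloor s/2\rfloor$ and $\chi(x)=\tau^{x^2}$. We claim that $\Theta\le\sum_{|l|\le r}\chi(l)$. It suffices to bound $\sum_{|l|\le r}\chi(l-c)$ for $|c|\le1/2$. If $\chi$ is concave on $[-r-\frac12,r+\frac12]$, pair the terms $l$ and $-l$. Otherwise $\chi$ is convex outside this interval, and the same pairing shows that the sum over $|l|>r$ is smallest at $c=0$. By Poisson summation, the sum over all $l\in\Z$ is largest at $c=0$. The claim follows. Finally,
\[
 \psi(\tau)^2=\sum_{j\ge0,\ |l|+j\le s-1}\tau^{l^2+j(j+1)}.
\]
To see this, match $\tau^{T_i+T_{i'}}$ with $(l,j)=\bigl(\frac{i-i'}2,\frac{i+i'}2\bigr)$ if $i+i'$ is even. Otherwise match it with $\bigl(\pm\frac{i+i'+1}2,\frac{|i-i'|-1}2\bigr)$, using the sign of $i-i'$. The sum contains every term of our bound for $\Theta\Theta'$, and also the term $(0,s-1)$.
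\end{proof}

\section{Pairs of families}\label{sec:pairs}

\subsection{Preparation for the general bound}
Fix an alphabet $A$ and an integer $h\ge1$. A \emph{triple} in dimension $d$ consists of nonempty families $\cX,\cY\subseteq A^d$ and an integer $D$ such that
\[
 \|x-y\|^2-D\in2\Z\setminus\{0,2,\ldots,2h-2\}\qquad(x\in\cX,\ y\in\cY).
\]
Let $X,Y$ be independent uniform members of $\cX,\cY$. Put $F=\|X-Y\|^2$ and $\bar F=\bar F(\cX,\cY)=\E F$. The \emph{move} $(a,b)$ keeps the vectors with $x_1=a$ and $y_1=b$, deletes the first coordinate, and replaces $D$ by $D-(a-b)^2$. It does not change $\|x-y\|^2-D$.

Take numbers $\alpha,\beta\in[1/K,K]$ and $\lambda\in[0,K]$, and functions $\phi_i,\phi_i':A\to[-K,K]$ for $1\le i\le d$. Put
\begin{align*}
 \Gamma_i(\mu,\mu')&=\alpha H(\mu)+\beta H(\mu')+\mu(\phi_i)+\mu'(\phi'_i),\\
 \Phi&=\alpha\log|\cX|+\beta\log|\cY|+\min_{x\in\cX}\sum_i\phi_i(x_i)+\min_{y\in\cY}\sum_i\phi'_i(y_i)-\lambda D .
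\end{align*}
We call $\Phi$ a \emph{$K$-potential} if, for every $i$,
\begin{enumerate}
\item[(P1)] $\Gamma_i\le\lambda Q^+$ for all pairs of distributions;
\item[(P2)] $\Gamma_i\le\lambda Q^0-1/K$ for all $h$-degenerate pairs.
\end{enumerate}
In this section all constants depend only on $A$, $h$ and $K$. Passing to subfamilies of constant density decreases $\Phi$ by $O(1)$ at most.

Let $\mu,\mu'$ be the laws of $X_1,Y_1$. The move $(a,b)$ increases $\Phi$ by at least
\begin{equation}\label{eq:move}
 \alpha\log\mu(a)+\beta\log\mu'(b)-\phi_1(a)-\phi_1'(b)+\lambda(a-b)^2 .
\end{equation}
Under an optimal coupling, this has mean $\lambda Q^+-\Gamma_1\ge0$. So some move makes~\eqref{eq:move} nonnegative, and we call such a move \emph{greedy}. For a greedy move, $\mu(a)$ and $\mu'(b)$ are bounded below by a positive constant.

\begin{theorem}\label{thm:pairs}
There are constants $\eta\in(0,1]$, $d_0$ and $C$ such that the following holds for every triple and every $K$-potential.
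\begin{enumerate}
\item[(a)] If $d\ge d_0$ and $\Phi\ge-\eta d$, then $\E|F-D|>\eta d$.
\item[(b)] If $d\ge1$ and $\bar F\le D+\eta d/2$, then $\Phi\le C\log(2d)$.
\end{enumerate}
\end{theorem}

We use the following form of the Frankl--R\"odl theorem~\cite[Theorem~1.5]{FR}. It also follows from~\cite[Theorem~1.1]{DK}.

\begin{theorem}[Frankl--R\"odl]\label{thm:FR}
There is an absolute constant $c_0>0$ with the following property. If $N$ is large, $\ell$ is an integer in $[N/8,3N/8]$, and $\mathcal P,\mathcal Q\subseteq\{0,1\}^N$ satisfy $|\mathcal P||\mathcal Q|\ge4^Ne^{-c_0N}$, then $\ip\xi\zeta=\ell$ for some $\xi\in\mathcal P$ and $\zeta\in\mathcal Q$.
\end{theorem}

\subsection{Attaining the exact distance}
\begin{proof}[Proof of Theorem~\ref{thm:pairs}(a)]
Suppose that $\Phi\ge-\eta d$ and $\E|F-D|\le\eta d$. We shall find two dense families on a common Boolean cube.

For $e\ge1$ put $g_e(\mu)=\max_a\min\{\mu(a),\mu(a+e)\}$, and let $g(\mu,\mu')=\sum_{ee'\le h}g_e(\mu)g_{e'}(\mu')$. If $g\le\rho^2$ with $\rho$ small, then deleting the atoms of mass at most $\rho$ and renormalizing gives an $h$-degenerate pair. The functions $\Gamma_i-\lambda Q^0$ are uniformly bounded and equicontinuous. Hence (P2) gives a constant $C_0$ such that, for all pairs,
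\begin{equation}\label{eq:local}
 \Gamma_i-\lambda Q^0\le-\frac1{2K}+C_0\,g .
\end{equation}

\textbf{Choosing a block.}
Let $r$ be a large integer. Choose labels $l_1,\ldots,l_d$ and $l$ independently and uniformly from $\{1,\ldots,r\}$. Let $J_-$, $J$ and $J_+$ be the sets of coordinates whose labels are less than, equal to and greater than $l$. Reveal the labels, $l$, $X_{J_+}$ and $Y_{J_-}$. The vectors $X,Y$ remain independent. For $i\in J$, let $\mu_i,\mu_i'$ be the conditional laws of $X_i,Y_i$.

For fixed labels, the chain rule shows that $H(X_J\mid X_{J_+})$ has average $H(X)/r$ over $l$. Likewise $H(Y_J\mid Y_{J_-})$ has average $H(Y)/r$. By subadditivity of entropy,
\[
 \E\sum_{i\in J}(\Gamma_i-\lambda Q^0)(\mu_i,\mu_i')\ge\frac{\Phi+\lambda(D-\bar F)}r\ge-\frac{(K+1)\eta d}r .
\]
Assume that $(K+1)\eta\le1/(4K)$. As $\E|J|=d/r$, inequality~\eqref{eq:local} gives fixed $e,e'$ with $ee'\le h$ and
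\begin{equation}\label{eq:many}
 \E\sum_{i\in J}4g_e(\mu_i)g_{e'}(\mu_i')\ge\gamma d/r,
\end{equation}
where $\gamma>0$ depends on neither $r$ nor $\eta$.

Next we show that the coordinates in $J$ are almost independent. Let $\mathcal H_i(j)$ be the entropy of $X_i$ given the other coordinates of $X$ with label greater than $j$. The chain rule gives $H(X)\ge\sum_i\mathcal H_i(l_i-1)$. For fixed labels, the divergence of the conditional law of $X_J$ from $\bigotimes_{i\in J}\mu_i$ therefore has mean
\[
 \frac1r\Bigl(\sum_i\mathcal H_i(l_i)-H(X)\Bigr)\le\frac1r\sum_i\bigl(\mathcal H_i(l_i)-\mathcal H_i(l_i-1)\bigr).
\]
The function $\mathcal H_i$ does not depend on $l_i$, so averaging the $i$th term over $l_i$ telescopes to at most $(\log s)/r$. The same argument applies to $Y$. Thus the divergence of the conditional law of $(X_J,Y_J)$ from $\bigotimes_i(\mu_i\otimes\mu_i')$ has mean at most $2d\log s/r^2$.

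\textbf{Finding a cube.}
For $i\in J$, let $c_i$ attain the maximum in $g_e(\mu_i)$. If $X_i\in\{c_i,c_i+e\}$, mark $i$ with probability $g_e(\mu_i)/\mu_i(X_i)$, independently for different $i$. Make a second set of marks from $Y$ in the same way, using the letters $c_i'$ and $c_i'+e'$. Let $J_0$ be the set of coordinates marked twice, and put $N=|J_0|$. By~\eqref{eq:many}, $\E N\ge\gamma d/r$.

Reveal both sets of marks, and reveal $X$ and $Y$ on $J\setminus J_0$. For $i\in J_0$ write $X_i=c_i+e\xi_i$ and $Y_i=c_i'+e'\zeta_i$. If $(X_J,Y_J)$ had the product law, then $(\xi,\zeta)$ would now be uniform on $\{0,1\}^{2N}$. By the chain rule for divergence, the deficiency of its conditional entropy from $2N\log2$ has mean at most $2d\log s/r^2$.

We have
\begin{equation}\label{eq:split}
 F=U+U'-2ee'\ip\xi\zeta,
\end{equation}
where
\begin{align*}
 U&=\sum_{i\in J_-\cup(J\setminus J_0)}(X_i-Y_i)^2+\sum_{i\in J_0}(X_i-c_i')^2,\\
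 U'&=\sum_{i\in J_+}(X_i-Y_i)^2+\sum_{i\in J_0}\bigl((c_i-Y_i)^2-(c_i-c_i')^2\bigr).
\end{align*}
Given the revealed data, $U$ depends only on $X$ and $U'$ only on $Y$. Reveal these two integers as well. This adds at most $2\log(2Md+1)$ to the mean deficiency.

\textbf{Applying the Frankl--R\"odl theorem.}
For an outcome of all the revealed data, let $\Delta$ be the deficiency and let $\Delta'$ be the conditional mean of $|F-D|$. Put $L=\max\{1000,1/c_0\}$. Choose $r$ large, then $\eta$ small, and then $d_0$ large, so that
\[
 \E(N-L\Delta-L\Delta')\ge\gamma d/(2r).
\]
Fix an outcome with $N\ge\gamma d/(2r)$ and $\Delta,\Delta'\le N/L$.

By subadditivity and Pinsker's inequality, the conditional mean of $\ip\xi\zeta$ is within $\sqrt{N\Delta/2}$ of $N/4$. By~\eqref{eq:split}, the integer $\ell=\lfloor(U+U'-D)/(2ee')\rfloor$ then lies in $[N/8,3N/8]$. The conditional supports $\mathcal P,\mathcal Q$ of $\xi,\zeta$ satisfy $|\mathcal P||\mathcal Q|\ge4^Ne^{-\Delta}$. Theorem~\ref{thm:FR} gives members of $\mathcal P$ and $\mathcal Q$ with scalar product $\ell$. They come from vectors $x\in\cX$ and $y\in\cY$ that each agree with the revealed data, so~\eqref{eq:split} applies to this pair. Hence $\|x-y\|^2-D$ is an even number in $[0,2ee')$, which is forbidden.
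\end{proof}

\subsection{Proof of the general bound}
\begin{lemma}\label{lem:pure}
For every $\varepsilon>0$, any pair $\cX,\cY$ has subfamilies of density at least $c(A,\varepsilon)>0$ with the following properties. Their mean $\bar F$ is at most the original mean, $\E|F-\bar F|\le\varepsilon d$, and the mean of $F$ given $X$, or given $Y$, never exceeds $\bar F+\varepsilon d$.
\end{lemma}
\begin{proof}
For a large $L$, choose subfamilies maximizing $\log(|\cX'||\cY'|)-L\bar F(\cX',\cY')/d$. Comparison with the original pair shows that the mean has not increased and that the densities are at least $e^{-LM}$. Work inside these subfamilies. By maximality, every product set $\mathcal S$ of probability $\rho$ satisfies
\[
 \E\bigl[(\bar F-F)\mathbf 1_{\mathcal S}\bigr]\le\frac dL\,\rho\log\frac1\rho\le\frac dL(1-\rho).
\]
Deleting a single vector to form $\mathcal S$ bounds the conditional means by $\bar F+d/L$. Moreover,
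\[
 \Var F=\E\bigl[(\bar F-F)(Md-F)\bigr]
 =\sum_{i,a,b}\bigl(M-(a-b)^2\bigr)\E\bigl[(\bar F-F)\mathbf 1_{X_i=a,\,Y_i=b}\bigr]\le\frac{s^2Md^2}L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(b)]
Let $\varrho(\cX)$ be the squared radius of the smallest ball containing $\cX$. It does not increase when we pass to subfamilies or delete coordinates. Suppose that $d\ge d_0$ and that $\Phi$ exceeds a large constant. We shall construct a triple with $\bar F\le D$ in which $\Phi$ has dropped by $O(1)$ at most, while $\varrho(\cX)+\varrho(\cY)$ has dropped by $\Omega(d)$. Since this sum is at most $2Md$, the construction can be repeated only $O(\log 2d)$ times. When it stops we have $\Phi=O(1)$, because $D\ge-\eta d/2$. This will prove the theorem.

Apply Lemma~\ref{lem:pure} with $\varepsilon=\eta/16$. We still have $\Phi>0$, so part~(a) gives $\bar F\le D-\eta d/2$. Let $v,z$ be the centroids of $\cX,\cY$, and let $v',z'$ be those of subfamilies $\cX',\cY'$. Then
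\begin{align*}
 \bar F(\cX',\cY')&=\bar F(\cX',\cY)+\bar F(\cX,\cY')-\bar F-2\ip{v'-v}{z'-z}\\
 &\le\bar F+\eta d/8+2\|v'-v\|\,\|z'-z\|.
\end{align*}
Both norms are at most $\sqrt{Md}$. With $\theta=\eta/(16\sqrt M)$, we obtain
\begin{equation}\label{eq:safe}
 \bar F(\cX',\cY')\le D\qquad\text{if }\min\{\|v'-v\|,\|z'-z\|\}\le2\theta\sqrt d .
\end{equation}

Call $\cX'\subseteq\cX$ \emph{central} if its centroid is within $\theta\sqrt d$ of the centre of the smallest ball containing $\cX$, and similarly for $\cY$. If $\cX'$ is not central, its mean squared distance from its own centroid is at most $\varrho(\cX)-\theta^2d$. By Markov's inequality, it has a subfamily $\cX''$ of density at least $\theta^2/(2M)$ with $\varrho(\cX'')\le\varrho(\cX)-\theta^2d/2$.

If $\cX$ itself is not central, then $(\cX'',\cY)$ is the required pair by~\eqref{eq:safe}. The case of $\cY$ is symmetric. Otherwise make successive greedy moves, and let $\cX_j\subseteq\cX$ and $\cY_j\subseteq\cY$ be the vectors that survive $j$ moves. If the singletons $\cX_d,\cY_d$ were both central, then~\eqref{eq:safe} would make the final value of $D$ nonnegative. The final potential $-\lambda D$ would then contradict $\Phi>0$.

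So there is a first $j\ge1$ at which one family, say $\cX_j$, is not central. Take $\cX''\subseteq\cX_j$ as above, pair it with $\cY_{j-1}$, and delete the first $j-1$ coordinates. Both $\cY$ and $\cY_{j-1}$ are central, so~\eqref{eq:safe} applies. The family $\cX''$ has constant density in $\cX_{j-1}$, so $\Phi$ has dropped by $O(1)$ at most.
\end{proof}

\section{Proof of the main bound}\label{sec:proof}
From now until the end of Part~I, the letters are consecutive, $h=1$, and constants depend only on $s$ and $\delta$. Two things remain to be done. We show that nearly extremal triples are so concentrated that moves keep $\bar F$ below $D$ at almost no cost. We then recover the factor $n^{-1/2}$ in~\eqref{eq:N}.

\subsection{Concentration}
As $\lambda$ runs over $(0,\infty)$, the entropy $\omega$ of $\pi^\pm$ decreases smoothly from $\log s$ to $0$. We use $\omega$ as the parameter and write $\lambda_\omega$, $\pi_\omega^\pm$ and $R(\omega)=\pi^\pm_\omega(w^\pm)$. Differentiating $\omega=\lambda R+\log\psi(e^{-\lambda})$ gives
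\begin{equation}\label{eq:R}
 R'(\omega)=\frac1{\lambda_\omega},\qquad R''(\omega)=\frac1{\lambda_\omega^3\Var_{\pi^\pm_\omega}(w^\pm)} .
\end{equation}
Define $\omega_0$ by $R(\omega_0)=q/n$. It lies in a compact subinterval of $(0,\log s)$ depending only on $s$ and $\delta$, and the minimum in~\eqref{eq:N} equals $e^{n\omega_0}$. Put
\[
 L_\omega(\mu)=R(\omega)+R'(\omega)\bigl(H(\mu)-\omega\bigr)=\frac{H(\mu)-\log\psi(e^{-\lambda_\omega})}{\lambda_\omega}.
\]

\begin{lemma}\label{lem:near}
There is $\gamma>0$ such that the following holds for $|\omega-\omega_0|,|\omega'-\omega_0|\le\gamma$. Write $\Gamma=L_\omega(\mu)+L_{\omega'}(\mu')$. Every $1$-degenerate pair has $Q^0-\Gamma\ge\gamma$. Every pair satisfies at least one of the following.
\begin{enumerate}
\item[(i)] $Q^+-\Gamma\ge\gamma$.
\item[(ii)] All masses of $\mu$ and $\mu'$ are at least $\gamma$, and for one choice of sign
\[
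 Q^+-\Gamma\ge\gamma\bigl(\|\mu-\pi_\omega^\pm\|_1^2+\|\mu'-\pi_{\omega'}^\pm\|_1^2\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The divergence of $\mu$ from $\pi_\omega^\pm$ equals $\lambda_\omega(\mu(w^\pm)-L_\omega(\mu))$. Hence Lemma~\ref{lem:flat}(b) and Pinsker's inequality give~(ii) in fixed neighbourhoods of the two pairs $(\pi^\pm_{\omega_0},\pi^\pm_{\omega_0})$. Outside these neighbourhoods, Lemma~\ref{lem:flat}(a) and compactness give~(i) at $\omega=\omega'=\omega_0$, and continuity extends it to nearby values. The degenerate pairs form a compact set, so the first assertion follows from Lemma~\ref{lem:flat}(c) in the same way.
\end{proof}

Thus $\Gamma_i=\Gamma$ and $\lambda=1$ define a $K$-potential $\Phi_{\omega,\omega'}$ for a constant $K$. Write $\Phi_0=\Phi_{\omega_0,\omega_0}$.

We also need tilted potentials. Call $f(x)=\sum_if_i(x_i)$ \emph{additive} if $|f_i|\le1$ for all $i$. For $0<\theta\le1/4$, put
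\[
 \Gamma_i=L_{\omega_0}(\mu)+L_{\omega_0}(\mu')+\gamma\theta\bigl(\mu(f_i)-\mu'(f_i)\bigr)-\gamma\theta^2/2 .
\]
The added terms are at most $\gamma/2$, so (P2) holds, and so does (P1) in case~(i). In case~(ii), (P1) follows from $\theta x\le x^2+\theta^2/4$. Fix one $K$ for all these potentials, and let $\eta$ be given by Theorem~\ref{thm:pairs}. Part~(b) of that theorem yields
\begin{equation}\label{eq:tilt}
 \Phi_0\le-\gamma\theta^2d/2+O(\log2d)\qquad\text{if }\bar F\le D\text{ and }\min_{\cX}f-\max_{\cY}f\ge\theta d .
\end{equation}

Call a triple \emph{tame} if $\bar F(\cX',\cY')\le D$ for all nonempty subfamilies of which at least one has density at least $1/2$. Put $\sigma=\eta/(8M)$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item[(a)] If $p=\PP(F>D-\eta d/4)\le\sigma/4$, then deleting at most a fraction $2p/\sigma$ of each family gives a tame triple.
\item[(b)] There is $\delta_1>0$ such that, for large $d$, every tame triple with $\Phi_0\ge-\delta_1d$ satisfies $\PP(F>D-\eta d/3)\le e^{-\delta_1d}$.
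\end{enumerate}
\end{lemma}
\begin{proof}
(a) Call a pair bad if $\|x-y\|^2>D-\eta d/4$. Delete each vector that is bad with more than a fraction $\sigma/2$ of the other family. Each remaining vector is bad with at most a fraction $2\sigma$ of any half of the other remaining family. Since $p<1$, we have $D-\eta d/4\ge0$. So its mean squared distance from that half is at most $D-\eta d/4+2\sigma Md=D$.

(b) Put $\theta=\eta/(24M)$ and take $\delta_1\le\min\{\eta,\gamma\theta^2/4\}$. Let $f$ be additive, and let $f_*$ be a median of $f(Y)$. By tameness we may apply~\eqref{eq:tilt} to
\[
 \{x\in\cX:f(x)\ge f_*+\theta d\}\quad\text{and}\quad\{y\in\cY:f(y)\le f_*\},
\]
unless the first set is empty. Hence that set has density $e^{-\Omega(d)}$. The same applies to $-f$. It follows that
\[
 \PP\bigl(|f(X)-\E f(X)|>3\theta d\bigr)=e^{-\Omega(d)},
\]
uniformly in $f$, and symmetrically for $Y$.

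Apply this to $y\mapsto\|x-y\|^2/M$ for each $x$, and to $x\mapsto\E\|x-Y\|^2/M$. We get $|F-\bar F|\le\eta d/4$ outside an event of probability $e^{-\Omega(d)}$. So $\E|F-\bar F|\le\eta d/3$. Since $\bar F\le D$, Theorem~\ref{thm:pairs}(a) gives $\bar F<D-2\eta d/3$. The assertion follows after decreasing $\delta_1$.
\end{proof}

\subsection{Removing the polynomial factor}
For a triple in dimension $d$, put
\[
 \omega=\frac{\log|\cX|+\frac12\log d}{d},\qquad G(\cX)=dR(\omega)-\sqrt d\,(\omega-\omega_0)^2 .
\]
Define $\omega'$ and $G(\cY)$ in the same way, and let $\Psi=G(\cX)+G(\cY)-D$. Up to $O(1)$, the term $dR(\omega)$ is the value of $q$ for which $N_s(d,q)$ is closest to $|\cX|$. The quadratic term will keep $\omega$ near $\omega_0$.

\begin{lemma}\label{lem:step}
There are $\varepsilon_1>0$ and $d_1$ with the following property. Let a tame triple in dimension $d>d_1$ satisfy $|\omega-\omega_0|,|\omega'-\omega_0|\le\varepsilon_1$ and $\Psi\ge1$. Then there is a tame triple in dimension $d-1$ with the same bounds on $\omega,\omega'$, in which $\Psi$ has decreased by at most $O(d^{-3/2})$.
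\end{lemma}
\begin{proof}
Expanding $R$ at $\omega_0$ gives $\Psi\le\Phi_0+O(\varepsilon_1^2d+\log d)$. Choose $\varepsilon_1\le\gamma/2$ so small that $\Phi_0\ge-\delta_1d$ for large $d$. Then Lemma~\ref{lem:tame}(b) applies.

Let $\mu,\mu'$ be the laws of $X_1,Y_1$, and put $\Delta_a=\omega+\log\mu(a)$ and $z=\omega-\omega_0$. A move $(a,b)$ changes $\omega$ by $(\Delta_a+\frac12\log(1-1/d))/(d-1)$. If $\mu(a)$ is bounded below by a constant, Taylor's formula shows that $G(\cX)$ increases by at least
\begin{equation}\label{eq:taylor}
 \bigl(R'(\omega)\Delta_a-R(\omega)\bigr)+\frac{R''(\omega)\Delta_a^2-R'(\omega)}{2d}+\frac{z^2-4z\Delta_a}{2\sqrt d}-O(d^{-3/2}).
\end{equation}
The same holds for $G(\cY)$, and $-D$ increases by $(a-b)^2$. Choose $(a,b)$ from an optimal coupling. The first term of~\eqref{eq:taylor} has mean $-L_\omega(\mu)$. So the two first terms, together with $(a-b)^2$, have mean $Q^+-\Gamma$.

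In case~(i) of Lemma~\ref{lem:near}, take a move for which this sum is at least $\gamma$. Then $\mu(a),\mu'(b)$ are bounded below, the other terms are $O(d^{-1/2})$, and $\Psi$ increases.

In case~(ii), all masses are bounded below. Put $\varepsilon=\|\mu-\pi^\pm_\omega\|_1$. At $\mu=\pi_\omega^\pm$ we have $\Delta_a=\lambda_\omega(R(\omega)-w^\pm(a))$. By~\eqref{eq:R}, both $\E\Delta_a$ and $R''(\omega)\E\Delta_a^2-R'(\omega)$ vanish there, so in general both are $O(\varepsilon)$. Hence, for large $d$, the family $\cX$ contributes at least
\[
 \gamma\varepsilon^2-O\Bigl(\frac\varepsilon d\Bigr)+\frac{z^2-O(\varepsilon|z|)}{2\sqrt d}-O(d^{-3/2})
 \ge\frac{\gamma\varepsilon^2}2-O\Bigl(\frac\varepsilon d\Bigr)-O(d^{-3/2})\ge-O(d^{-3/2})
\]
to the mean change of $\Psi$. The same bound holds for $\cY$. So some move decreases $\Psi$ by at most $O(d^{-3/2})$.

In both cases the move keeps a constant fraction of the pairs. By Lemma~\ref{lem:tame}(b), the new triple has $\PP(F>D-\eta(d-1)/4)=O(e^{-\delta_1d})$. Lemma~\ref{lem:tame}(a) makes it tame, at a further cost of $O(e^{-\delta_1d})$ in $\Psi$.

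Finally, $\omega$ and $\omega'$ have changed by $O(1/d)$, so their new values are within $\gamma$ of $\omega_0$. Apply Theorem~\ref{thm:pairs}(b) to the new triple with the potential $\Phi_{\omega,\omega'}$ for these new values. This gives
\[
 \Psi+\sqrt{d-1}\,\bigl((\omega-\omega_0)^2+(\omega'-\omega_0)^2\bigr)=\Phi_{\omega,\omega'}+O(\log d)\le O(\log d).
\]
The new value of $\Psi$ is nonnegative. Hence $|\omega-\omega_0|,|\omega'-\omega_0|\le\varepsilon_1$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=\eta/2$, and put $\Xi=\log|\cF|-n\omega_0+\frac12\log n$. By~\eqref{eq:N}, we must show that $\Xi\le O(1)$. We may assume that $n$ is large and $\Xi\ge0$.

The hypotheses make $(\cF,\cF,2q)$ a triple with $\bar F\le D+\eta n/2$ and $\Phi_0=R'(\omega_0)(2\Xi-\log n)$. Theorem~\ref{thm:pairs}(b) gives $\Xi=O(\log n)$.

Apply Lemma~\ref{lem:pure} with $\varepsilon=\eta\sigma/16$. By Theorem~\ref{thm:pairs}(a), the resulting subfamilies have $\bar F\le D-\eta n/2$. Markov's inequality gives $\PP(F>D-\eta n/4)\le\sigma/4$. Lemma~\ref{lem:tame}(a) now yields a tame triple whose families have constant density in $\cF$. For this triple, $\omega$ and $\omega'$ are both $\omega_0+(\Xi+O(1))/n$. Hence
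\[
 \Psi=2R'(\omega_0)\,\Xi+O(1).
\]
If $\Xi$ exceeds a large constant, we can apply Lemma~\ref{lem:step} repeatedly down to dimension $d_1$. The total decrease of $\Psi$ is $O(\sum_dd^{-3/2})=O(1)$. A tame triple has $D\ge0$, so in dimension $d_1$ it satisfies $\Psi\le2d_1T_{s-1}$. Therefore $\Xi\le O(1)$.
\end{proof}

\part{Applications}

\section{Combinatorial and geometric consequences}

\subsection{Layers of arbitrary composition}
Let $A$ again be any alphabet, with $M=(\max A-\min A)^2$. Put
\[
 B(n,\bk,q)=\min_{\nu,\ 0<\tau\le1}\ \tau^{-q}Z(\nu,\tau)^n\prod_a\nu_a^{-k_a}.
\]

\begin{theorem}\label{thm:layers}
Suppose that $q=u-t\ge\delta n$ and that $k_a\ge\delta n$ for all $a$. Write $B=B(n,\bk,q)$. There is $C=C(A,\delta)$ such that the following holds.
\begin{enumerate}
\item[(a)] The largest subfamily of $V(n,\bk)$ with all scalar products greater than $t$ has size between $n^{-C}B$ and $B$.
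\item[(b)] If $t\le\bar t$, every subfamily avoiding the scalar products $t,t-1,\ldots,t-M+1$ has size at most $n^CB$.
\item[(c)] Let $t\le\bar t$, and let $(\nu,\tau)$ attain the minimum. Suppose that for all $1$-degenerate pairs, inequality~\eqref{eq:one} holds with $Q^0$ in place of $Q^+$ and with $\delta$ to spare. Then $n^{-C}B\le m(n,\bk,t)\le n^CB$.
\end{enumerate}
\end{theorem}
\begin{proof}
Normalize $\max\nu_a=1$. For any letter $c$, the function $w_c$ equal to $0$ at $c$ and to $M$ elsewhere is admissible. Hence $Z\ge1$. Comparison with $\nu\equiv1$, $\tau=1$ shows that the minimum is attained, with $\nu_a,\tau\ge s^{-1/\delta}$. Fix a minimizer, and write $\tau=e^{-\lambda}$.

\textbf{Upper bounds.}
Take $\alpha=\beta=1$ and $\phi_i=\phi_i'=\log(\nu/Z)$. Then (P1) is Lemma~\ref{lem:one}, and the triple $(\cF,\cF,2q)$ has $\Phi=2\log(|\cF|/B)$. In~(a), $n$ greedy moves end with $D\ge0$, so $\Phi\le0$.

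In~(b) and~(c) we have $\bar F\le2q$, so by Theorem~\ref{thm:pairs}(b) it suffices to check (P2). In~(c) this is the hypothesis. In~(b) we take $h=M$. A degenerate pair then contains a point mass, say at $c$. With $w'(b)=(b-c)^2$, Gibbs' inequality and Lemma~\ref{lem:one} give
\[
 \Gamma_i-\lambda Q^0\le\log\frac{\nu_cP(w')}{Z^2}\le\log\frac{\nu_c}{P(w_c)}.
\]
The right side is at most a negative constant.

\textbf{Lower bound.}
The logarithm of the function being minimized is a maximum of convex functions of $(\log\nu,\lambda)$, one for each vertex $w$ of the polyhedron of admissible weights. For the vertices with $P(w)=Z$, put $\mu_w(a)=\nu_a\tau^{w(a)}/Z$. The optimality conditions give a probability vector $(\theta_w)$ on these vertices such that
\[
 n\sum_w\theta_w\mu_w(a)=k_a,\qquad n\sum_w\theta_w\mu_w(w)\le q,
\]
with equality in the second relation if $\lambda>0$. It follows that $n\sum_w\theta_wH(\mu_w)=\log B$.

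For each such $w$, reserve a block of coordinates, and let it contain $\lfloor n\theta_w\mu_w(a)\rfloor$ copies of each letter $a$ in any order. Fix the remaining $O(1)$ coordinates so as to complete the composition. The total weight of the blocks is at most $q$. If it equals $q$, move one letter of positive weight to the fixed coordinates. All squared distances are now less than $2q$, and Stirling's formula gives at least $n^{-C}B$ vectors.
\end{proof}

Some hypothesis is needed in~(c). Take $A=\{-1,0,1\}$, $k_1=k_{-1}$ and $t=-1$, and let $k_0/n$ be small. Vectors with a common set of zeros have even scalar products, so $m(n,\bk,t)^{1/n}$ is close to $2$ or larger. On the other hand, taking $\nu_{\pm1}=1$, $\nu_0=\sqrt{k_0/n}$ and $\tau^4=1/3$ gives $B^{1/n}<1.76$.

Corollary~\ref{cor:layer} also improves the known estimates for composite $q$. The ternary example in~\cite[Appendix~B.1]{AKKR} has $q=6^\ell$, $n=3q/2$ and $t<\bar t$, and concatenation gives the base $2.8048\ldots$ there. Taking $\tau=3/5$ in the corollary gives a base below $2.553$.

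\subsection{The Borsuk problem for finite sets}
Let $f_{\rm fin}(n)$ be the least number of parts of smaller diameter that suffices for every finite subset of $\R^n$ with at least two points. For infinite sets, the double cap theorem gives the lower bound $(2^{1/\sqrt2}+o(1))^{\sqrt n}$, and Glazyrin~\cite{Glazyrin} obtained the base $2^{\sqrt2}$. As noted in~\cite{Glazyrin}, his argument does not apply to finite sets. For them the best known base was $1.37$, or $1.3839$ along a subsequence~\cite{AKKR}.

\begin{corollary}
$f_{\rm fin}(n)\ge(2^{1/\sqrt2}+o(1))^{\sqrt n}=(1.6325\ldots+o(1))^{\sqrt n}$.
\end{corollary}
\begin{proof}
The construction of Kahn and Kalai~\cite{KK}, in the form stated in~\cite[Section~5.1]{AKKR}, gives
\[
 f_{\rm fin}\Bigl(\frac{(d+1)(d+2)}2\Bigr)\ge\frac{|V(d,\bk)|}{m(d,\bk,t)}\qquad\text{if }t<\bar t .
\]
Fix a large integer $r$, let $A=\{-r,\ldots,r\}$, and take symmetric multiplicities asymptotically proportional to $e^{-a^2/(2r)}$. Then $\bar t=0$, and we take $t=-1$. Letting $d\to\infty$ and then $r\to\infty$, we have
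\[
 q/d\sim r,\qquad |V(d,\bk)|^{1/d}\sim\sqrt{2\pi er},\qquad \psi(e^{-1/(2r)})\sim\sqrt{\pi r}.
\]
Corollary~\ref{cor:layer} with $\tau=e^{-1/(2r)}$ gives $m(d,\bk,t)^{1/d}\le(1+o(1))\sqrt{\pi er}$. So the ratio is at least $(\sqrt2-o(1))^d$, and we may take $d=\sqrt{2n}+O(1)$.
\end{proof}

\subsection{The range above the average}
Theorem~\ref{thm:main} fails for small $q/n$ if the condition on the average is simply dropped, since a maximal code with all squared distances above $2q$ is then too large. It is natural to ask whether this condition can be replaced by the hypothesis $\|x-y\|^2<4q$, which is that of~\cite{AKKR} when $q$ is a prime power. We have neither proved nor disproved this. Our argument compares two families and never uses that they were equal at the start, whereas the Frankl--Wilson method depends on exactly this fact.

\end{document}
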